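\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\| #1 \|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Riesz transform unboundedness by spectral truncation]{A short proof of Riesz transform unboundedness on thickened spinal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Amenta's theorem on the $L^p$-unboundedness of the Riesz transform on manifolds modelled on spinal graphs, including the failure of the reverse Riesz inequality.
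A single spectral truncation in $L^2$ replaces the heat kernel estimates and $L^p$ Nash inequalities of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete non-compact Riemannian manifold, and let $\Delta$ be its non-negative Laplace--Beltrami operator.
The identity $\norm{\nabla f}_2 = \norm{\Delta^{1/2} f}_2$ suggests two inequalities for $p \in (1,\infty)$:
\begin{align*}
  (R_p): &\quad \norm{\nabla f}_p \lesssim \norm{\Delta^{1/2} f}_p \qquad (f \in C_c^\infty(M)), \\
  (RR_p): &\quad \norm{\Delta^{1/2} f}_p \lesssim \norm{\nabla f}_p \qquad (f \in C_c^\infty(M)).
\end{align*}
The first expresses the $L^p$-boundedness of the Riesz transform $\nabla\Delta^{-1/2}$.
By duality it implies $(RR_{p'})$, where $1/p + 1/p' = 1$ \cite[\S 2.1]{CD03}.

For $p<2$, Coulhon and Duong conjectured that $(R_p)$ always holds \cite{CD03}, and a proof has recently been given in the preprint \cite{CJLL26}.
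For $p>2$ the answer depends on the geometry: see \cite{ACDH04,AC05} for positive results, and \cite{CD99,CCH06} for counterexamples with several Euclidean ends.
On Vicsek manifolds $(R_p)$ fails for every $p>2$ \cite{CCFR17}.
Amenta \cite{aA21} traced this failure to the presence of a thin `spine' in the underlying graph.
His main theorem says that a manifold modelled on a spinal graph with a polynomial volume lower bound fails $(RR_{p'})$, and hence $(R_p)$, for all $p$ above an explicit exponent $p_c$.
He also gave non-fractal examples with $p_c=2$.

Later negative results concern Vicsek cable systems \cite{DR24}, doubling spaces with sub-Gaussian heat kernel bounds \cite{jF25}, and Ahlfors regular trees \cite{BCC26}.
These works use heat kernel estimates.
They do not contain Amenta's theorem, whose examples are not doubling (Remark \ref{rmk:doubling}).

The proof in \cite{aA21} follows the scheme of \cite{CD03,CCFR17}.
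The volume bound is moved from the graph to the manifold, where a theorem of Barlow, Coulhon and Grigor'yan \cite{BCG01} converts it into heat kernel decay.
This decay and $(RR_{p'})$ yield, through the discretisation theory of \cite{CSC95}, an $L^{p'}$ Nash inequality on the graph.
That inequality is finally tested on a tent function.

In this article we prove the full theorem (Theorem \ref{thm:main}) without the heat kernel theorem or the Nash inequality.
We keep the tent function $f$ and bound $\langle \Delta^{1/2} f,f\rangle$ from below directly.
The low-frequency part of $f$ has small local averages, because it is small somewhere in every large ball and varies little along a path.
So a fixed proportion of the $L^2$ mass of $f$ lies at high frequencies, and H\"older's inequality finishes the proof.
Besides the duality above, the only results we quote for this are the spectral theorem and the Poincar\'e inequality on balls of one fixed radius.
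We also shorten the verification of the non-fractal examples.

The ingredients have known sources.
The tent function is that of \cite{aA21}, and cutoff functions are also combined with H\"older's inequality in \cite{BCC26}.
Splitting a function at a well-chosen frequency goes back to Nash \cite{jN58}; Nash inequalities for fractional powers are studied in \cite{BM07}.
The path estimate underlies the Faber--Krahn inequality of \cite{BCG01}, and Lyons and Oveis Gharan \cite[\S 4]{LOG18} apply it to spectral projections on graphs.
Our contribution is the observation that this $L^2$ estimate, applied to one function, already gives the theorem.

\section*{Notation}

All functions are real-valued.
Graphs are simple and undirected, with vertex set $V(G)$, edge set $E(G)$, adjacency relation $\sim$, path distance $d_G$, and closed balls $B_G(x,r)$.
For a function $g$ on $V(G)$ and $s \in [1,\infty)$ we put
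\begin{equation*}
  \norm{g}_s^s := \sum_{x \in V(G)} |g(x)|^s, \qquad \norm{dg}_s^s := \sum_{\{x,y\} \in E(G)} |g(x)-g(y)|^s.
\end{equation*}
On a manifold, norms and inner products refer to the Riemannian measure $\mu$.
For $\nu>0$ we write $1/\nu' := 1 - 1/\nu$.
Implicit constants may depend on the graph, the manifold and the exponents, but not on functions, vertices or scales.

\section{Spinal graphs and their dimensions}

We recall two definitions from \cite{aA21}.

\begin{definition}
  A \emph{spinal graph} $(G,\Sigma,\pi)$ consists of a connected graph $G$, a set $\Sigma \subset V(G)$, and a map $\pi \colon V(G) \to \Sigma$ which has finite fibres and fixes $\Sigma$ pointwise.
  We require that whenever $\pi(x) \neq \pi(y)$, each path from $x$ to $y$ has a subpath from $\pi(x)$ to $\pi(y)$.
\end{definition}

Applying the last requirement to a path with one edge gives
\begin{equation}\label{eqn:edge}
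  x \sim y \ \text{ and } \ \pi(x) \neq \pi(y) \quad \Longrightarrow \quad x,y \in \Sigma.
\end{equation}
In particular the subgraph induced on $\Sigma$ is connected.
We denote its distance and balls by $d_\Sigma$ and $B_\Sigma$, and set $D(x_0,r) := \pi^{-1}(B_\Sigma(x_0,r))$ for $x_0 \in \Sigma$.

\begin{definition}\label{dfn:dim}
  A spinal graph has \emph{dimensions} $(\delta_\Sigma,\delta_G) \in [1,\infty)^2$ if, for some $x_0 \in \Sigma$ and some sequence of positive integers $n_k \to \infty$,
  \begin{equation*}
    |D(x_0,2n_k)| \lesssim |D(x_0,n_k)| \simeq n_k^{\delta_G} \qquad \text{and} \qquad |B_\Sigma(x_0,2n_k)| \lesssim n_k^{\delta_\Sigma}.
  \end{equation*}
\end{definition}

The spinal structure is used only to supply the following tent function.

\begin{lemma}\label{lem:tent}
  Let $(G,\Sigma,\pi)$ be a spinal graph of bounded degree with dimensions $(\delta_\Sigma,\delta_G)$.
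  Let $n = n_k$ and $N = |D(x_0,n)|$.
  Then there is a finitely supported $g \geq 0$ on $V(G)$ such that $g \geq 1$ on $D(x_0,n)$ and
  \begin{equation*}
    \norm{g}_s \lesssim N^{1/s}, \qquad \norm{dg}_s \lesssim n^{-1+\delta_\Sigma/s} \qquad (1 \leq s < \infty).
  \end{equation*}
\end{lemma}

\begin{proof}
  Take $g(x) := \max(0,\, 2 - d_\Sigma(x_0,\pi(x))/n)$.
  This function is at least $1$ on $D(x_0,n)$, at most $2$ everywhere, and zero outside $D(x_0,2n)$, which gives the first estimate.
  By \eqref{eqn:edge}, an edge along which $g$ changes joins two vertices of $\Sigma$.
  One of them lies in $B_\Sigma(x_0,2n)$, so there are $\lesssim n^{\delta_\Sigma}$ such edges, and along each the change is at most $1/n$.
\end{proof}

\section{Thickenings and local averages}

\begin{definition}
  Let $G$ be a connected graph of bounded degree and let $m \geq 2$.
  For each vertex $x$ let $S_x$ be a round $m$-sphere with one hole, of a fixed small radius $\varepsilon$, for each edge at $x$.
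  For each edge $\{x,y\}$ join a hole of $S_x$ to a hole of $S_y$ by a cylinder $C_{xy} = S^{m-1}_\varepsilon \times [0,1]$.
  Smooth the metric near the seams, uniformly over all seams, so that lengths change by at most a fixed factor and the result has bounded geometry (positive injectivity radius and Ricci curvature bounded below).
  The manifold $M$ so obtained is an $m$-dimensional \emph{thickening} of $G$.
\end{definition}

A locally integrable function $u$ on $M$ determines a function $\bar u$ on $V(G)$ by
\begin{equation*}
  \bar u(x) := \frac{1}{\mu(S_x)} \int_{S_x} u \, d\mu.
\end{equation*}
We need two standard local facts, of the kind found in \cite{mK85,CSC95}.
Their short proofs are given in Section \ref{sec:transfer}.

\begin{lemma}\label{lem:transfer}
  Let $M$ be a thickening of $G$.
  \begin{enumerate}[\upshape (i)]
  \item For $s \in [1,\infty)$ and $u \in W^{1,s}(M)$ we have $\norm{\bar u}_s \lesssim \norm{u}_s$ and $\norm{d\bar u}_s \lesssim \norm{\nabla u}_s$.
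  \item For each finitely supported $g \geq 0$ on $V(G)$ there is an $f \in C_c^\infty(M)$ with $\bar f \geq g$, such that $\norm{f}_s \lesssim \norm{g}_s$ and $\norm{\nabla f}_s \lesssim \norm{dg}_s$ for all $s \in [1,\infty)$.
  \end{enumerate}
\end{lemma}

\section{Spectral truncation and Riesz transform unboundedness}

\begin{theorem}[Amenta]\label{thm:main}
  Let $M$ be a thickening, of any dimension, of a spinal graph $(G,\Sigma,\pi)$ of bounded degree.
  Assume that the graph has dimensions $(\delta_\Sigma,\delta_G)$ with $\delta_G > \delta_\Sigma$, and that for some $\nu > 0$,
  \begin{equation}\label{eqn:volume}
    |B_G(x,r)| \gtrsim r^\nu \qquad (x \in V(G),\ r \geq 1).
  \end{equation}
  Then $(RR_{p'})$ and $(R_p)$ both fail on $M$ for every $p \in (1,\infty)$ with\footnote{We set $p_c = \infty$ if the denominator is not positive. This convention is implicit in \cite{aA21}, since $(R_2)$ always holds. So is the restriction to manifolds of dimension at least $2$, since in dimension $1$ the Riesz transform is the Hilbert transform.}
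  \begin{equation*}
    p > p_c := \frac{2(\delta_G - \delta_\Sigma)}{\delta_G/\nu' - 2\delta_\Sigma + 2}.
  \end{equation*}
\end{theorem}

\begin{proof}
  Since $(R_p)$ implies $(RR_{p'})$, it suffices to assume $(RR_{p'})$ and deduce $p \leq p_c$.
  Let $n = n_k$ and $N = |D(x_0,n)| \simeq n^{\delta_G}$.
  Lemmas \ref{lem:tent} and \ref{lem:transfer}(ii) give $f \in C_c^\infty(M)$ such that, for all $s \in [1,\infty)$,
  \begin{equation}\label{eqn:f}
    \bar f \geq 1 \text{ on } D(x_0,n), \qquad \norm{f}_s \lesssim N^{1/s}, \qquad \norm{\nabla f}_s \lesssim n^{-1+\delta_\Sigma/s}.
  \end{equation}
  For $\lambda > 0$ let $u := \mathbf{1}_{[0,\lambda]}(\Delta^{1/2}) f$.
  This lies in the domain $W^{1,2}(M)$ of $\Delta^{1/2}$, and the spectral theorem gives
  \begin{equation}\label{eqn:spectral}
    \norm{u}_2 \leq \norm{f}_2, \qquad \norm{\nabla u}_2 \leq \lambda \norm{f}_2, \qquad \lambda \norm{f-u}_2^2 \leq \langle \Delta^{1/2} f, f \rangle.
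  \end{equation}

  Given a vertex $x$ and $r \geq 1$, let $y$ minimise $|\bar u|$ on $B_G(x,r)$, and join $x$ to $y$ by a shortest path.
  The Cauchy--Schwarz inequality along this path, followed by \eqref{eqn:volume}, Lemma \ref{lem:transfer}(i), \eqref{eqn:spectral} and \eqref{eqn:f}, gives
  \begin{equation}\label{eqn:path}
    \begin{split}
      |\bar u(x)| \leq |\bar u(y)| + |\bar u(x) - \bar u(y)|
      &\leq |B_G(x,r)|^{-1/2} \norm{\bar u}_2 + r^{1/2} \norm{d\bar u}_2 \\
      &\leq C \big( r^{-\nu/2} + \lambda r^{1/2} \big) N^{1/2},
    \end{split}
  \end{equation}
  with $C \geq 1$ independent of $x$, $r$, $\lambda$ and $k$.
  Choose $r := (16C^2 N)^{1/\nu}$ and $\lambda := r^{-(\nu+1)/2}$, so that the right hand side equals $1/2$.
  Then $\bar f - \bar u \geq 1/2$ at the $N$ vertices of $D(x_0,n)$, and so $\norm{f-u}_2^2 \gtrsim N$ by Lemma \ref{lem:transfer}(i).
  Now \eqref{eqn:spectral}, H\"older's inequality, $(RR_{p'})$ and \eqref{eqn:f} yield
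  \begin{equation*}
    N^{\frac{1}{2\nu'}} \simeq \lambda N \lesssim \langle \Delta^{1/2} f, f \rangle \leq \norm{\Delta^{1/2} f}_{p'} \norm{f}_p \lesssim n^{-1 + \delta_\Sigma/p'} N^{1/p}.
  \end{equation*}
  Letting $k \to \infty$ and comparing powers of $n$, we obtain
  \begin{equation}\label{eqn:exponents}
    \frac{\delta_G}{2\nu'} \leq \delta_\Sigma - 1 + \frac{\delta_G - \delta_\Sigma}{p},
  \end{equation}
  which says that $p \leq p_c$.
\end{proof}

If $\delta_\Sigma = 1$ and $\delta_G = \nu$, then $\delta_G/\nu' = \nu - 1$ and $p_c = 2$.

\begin{corollary}\label{cor:main}
  Let $\nu > 1$.
  If a spinal graph of bounded degree has dimensions $(1,\nu)$ and satisfies \eqref{eqn:volume}, then each of its thickenings fails $(R_p)$ for all $p \in (2,\infty)$ and fails $(RR_q)$ for all $q \in (1,2)$.
\end{corollary}

\begin{remark}
  Although this is not needed elsewhere, the same argument gives more if $(R_p)$ itself is assumed.
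  In that case analyticity of the heat semigroup gives $\norm{\nabla e^{-t\Delta} f}_p \lesssim t^{-1/2}\norm{f}_p$ for $t>0$ (see \cite[\S 1]{ACDH04}).
  Take $u := e^{-\Delta/\lambda^2} f$.
  The first two bounds in \eqref{eqn:spectral} then hold in $L^p$, up to a constant, and the third is unchanged because $(1-e^{-t^2})^2 \leq t$ for $t \geq 0$.
  With H\"older's inequality along the path, \eqref{eqn:path} becomes
  \begin{equation*}
    |\bar u(x)| \leq C \big( r^{-\nu/p} + \lambda r^{1/p'} \big) N^{1/p}.
  \end{equation*}
  This bound equals $1/2$ for $r^\nu = (4C)^p N$ and $\lambda = r^{-\nu/p - 1/p'}$, and then $\lambda N \simeq N^{1/(p'\nu')}$.
  Hence \eqref{eqn:exponents} holds with $\delta_G/(p'\nu')$ on the left.
  When $\nu = \delta_G$ this reads
  \begin{equation*}
    p \leq 2 + \frac{\delta_\Sigma - 1}{\delta_G - \delta_\Sigma}.
  \end{equation*}
  For $\delta_\Sigma > 1$ the right hand side is smaller than $p_c$.
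  So in this case $(R_p)$ cannot hold on all of $(2,p_c)$, a possibility raised in the last remark of \cite{aA21}.
\end{remark}

\section{Volume lower bounds for the non-fractal examples}

We now check that Corollary \ref{cor:main} applies to the examples of \cite{aA21}, which are modelled on a construction in \cite{BCG01}.
The original verification uses a general lemma on intersections of balls in doubling graphs.
We need only one step of its proof, that of moving the centre of a ball along a shortest path.

\begin{example}\label{eg:plates}
  Fix $1 < \nu < \delta$ and put $\alpha := (\nu-1)/\delta \in (0,1)$.
  For $n \geq 1$ let $P_n$ be any graph with a marked vertex $o_n$, such that $|B_{P_n}(x,r)| \simeq r^\delta$ uniformly in $n$, $x$ and $r \geq 1$.
  For instance, if $\delta$ is an integer one may take $P_n = \ZZ^\delta$.
  Let $G_n$ be the subgraph induced on $B_{P_n}(o_n,n^\alpha)$, and form $G$ from the disjoint union of the $G_n$ by adding the edges $\{o_n,o_{n+1}\}$.
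  With $\Sigma := \{o_n : n \geq 1\}$ and $\pi := o_n$ on $G_n$, this is a spinal graph of bounded degree.
  It has dimensions $(1,\nu)$, because for $k \geq 1$,
  \begin{equation*}
    |B_\Sigma(o_1,k)| = k+1, \qquad |D(o_1,k)| \simeq \sum_{n=1}^{k+1} n^{\nu-1} \simeq k^\nu.
  \end{equation*}

  For \eqref{eqn:volume} it is enough to show that $|B_G(x,3r)| \gtrsim r^\nu$ for integers $r \geq 1$.
  Let $x \in V(G_n)$, and take a shortest path in $P_n$ from $x$ to $o_n$.
  This path stays in $G_n$.
  If its length is at most $r$, then $B_G(x,3r)$ contains the disjoint balls $B_{P_{n+j}}(o_{n+j},j^\alpha)$ for $1 \leq j \leq r$, whose total size is comparable to $\sum_{j=1}^r j^{\nu-1} \simeq r^\nu$.
  Otherwise, let $z$ be the vertex reached after $r$ steps.
  Then $d_{P_n}(z,o_n) \leq n^\alpha - r$, so $B_{P_n}(z,r)$ lies in $G_n$, and therefore in $B_G(x,2r)$.
  This ball has size comparable to $r^\delta \geq r^\nu$.
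\end{example}

\begin{corollary}
  Every thickening of a graph from Example \ref{eg:plates} fails $(R_p)$ for all $p \in (2,\infty)$ and fails $(RR_q)$ for all $q \in (1,2)$.
\end{corollary}

\begin{remark}\label{rmk:doubling}
  These graphs are not doubling.
  Take $x \in V(G_n)$ at distance $r = \lfloor n^\alpha \rfloor$ from $o_n$.
  Then $B_G(x,r) \subset V(G_n)$ has size $\lesssim r^\delta$, whereas $B_G(x,3r)$ contains $B_{P_{n+j}}(o_{n+j},r)$ for $1 \leq j \leq r$ and so has size $\gtrsim r^{\delta+1}$.
\end{remark}

\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

We use the local Poincar\'e inequality in the following form (\cite{pB82}; see also \cite[\S 5.6]{lSC02}).
If $M$ is complete with Ricci curvature bounded below, then for each $\rho > 0$ there is a constant $C_\rho$ such that
\begin{equation}\label{eqn:poincare}
  \int_U |u - u_U| \, d\mu \leq C_\rho \int_U |\nabla u| \, d\mu
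\end{equation}
for every ball $U$ of radius $\rho$ and every $u \in W^{1,1}_{\mathrm{loc}}(M)$, where $u_U$ is the mean of $u$ on $U$.

\begin{proof}
  The pieces $S_x$ and $C_{xy}$ have volume comparable to $1$ and uniformly bounded diameter.

  (i) Jensen's inequality gives $|\bar u(x)|^s \lesssim \int_{S_x} |u|^s \, d\mu$, and summing over $x$ proves the first estimate.
  Next, pick points $a_x \in S_x$ and fix $\rho$ so large that each ball $U_x := B_M(a_x,\rho)$ contains $S_x$ and all $S_y$ with $y \sim x$.
  A curve crossing a cylinder has length $\gtrsim 1$ and $G$ has bounded degree, so the balls $U_x$ have bounded volume and bounded overlap.
  For $y \sim x$, \eqref{eqn:poincare} and H\"older's inequality give
  \begin{equation*}
    |\bar u(x) - \bar u(y)| \lesssim \int_{U_x} |u - u_{U_x}| \, d\mu \lesssim \Big( \int_{U_x} |\nabla u|^s \, d\mu \Big)^{1/s}.
  \end{equation*}
  Summing the $s$-th powers over all edges proves the second estimate.

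  (ii) Fix a smooth $\eta \colon [0,1] \to [0,1]$ which equals $0$ near $0$ and $1$ near $1$.
  Let $f := g(x)$ on $S_x$, and let $f := (1-\eta(t))g(x) + \eta(t) g(y)$ on $C_{xy}$, where $t \in [0,1]$ is the coordinate running from $S_x$ to $S_y$.
  Then $f \in C_c^\infty(M)$ and $\bar f = g$.
  The gradient of $f$ vanishes on each $S_x$, while on $C_{xy}$ we have $|f| \leq g(x) + g(y)$ and $|\nabla f| \lesssim |g(x) - g(y)|$.
  Both estimates follow by summing over the pieces.
\end{proof}

\begin{remark}
  As in \cite{aA21}, the thickening may be replaced by any connected manifold $M$ of bounded geometry admitting a rough isometry $x \mapsto a_x$ from $G$, since Lemma \ref{lem:transfer} remains true with $S_x := B_M(a_x,1)$.
  Indeed, balls of any fixed radius about the points $a_x$ have bounded overlap and volume comparable to $1$ (see \cite{mK85}), so the proof of (i) still applies.
  For (ii), take $\rho \geq 1$ such that the balls $B_M(a_x,\rho)$ cover $M$.
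  Choose smooth $\psi_x \colon M \to [0,1]$ with $|\nabla \psi_x| \lesssim 1$, equal to $1$ on $B_M(a_x,\rho)$ and supported in $B_M(a_x,2\rho)$.
  Then $1 \leq \sum_y \psi_y \leq L$ for some constant $L$, and
  \begin{equation*}
    f := L \, \frac{\sum_y g(y) \psi_y}{\sum_y \psi_y}
  \end{equation*}
  is at least $g(x)$ on $S_x$.
  On $B_M(a_x,\rho)$ we have $|f| \lesssim \sum_y g(y)$ and $|\nabla f| \lesssim \sum_y |g(y) - g(x)|$, where $y$ ranges over the vertices within a fixed distance of $x$.
  Writing each difference as a sum along a path of bounded length and summing over $x$ gives (ii).
\end{remark}

\end{document}
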